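\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist{leftmargin=*, itemsep={2pt}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\hpd}{{\natural}}
\newcommand{\vV}{V^{\vee}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
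\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{Homological projective duality for quadrics over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the homological projective dual of a smooth family of quadrics over an arbitrary base scheme, on which $2$ need not be invertible. It is another smooth family of quadrics, twisted by a Clifford algebra. This is a special case of a duality for categorical resolutions of quadrics in families of varying rank, given by taking the annihilator of a linear relation. We also classify the Lefschetz structures on quadrics of dimension at least $3$, except for one component of the short structures on smooth even-dimensional quadrics, and describe the corresponding duals.
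\end{abstract}

\maketitle

\section{Introduction}

Homological projective duality (HPD), due to Kuznetsov~\cite{K-hpd}, attaches to a variety $X \to \bP(V)$ with a Lefschetz structure a dual $X^\hpd \to \bP(\vV)$, which controls the derived categories of the linear sections of $X$. Perry~\cite{Perry} extended the theory to linear categories over a base scheme.

Kuznetsov and Perry~\cite[Theorem~1.1]{KP} computed the dual of a smooth quadric which is either a hypersurface in $\bP(V)$ or a double cover of it. They work over an algebraically closed field of characteristic different from $2$ and with one particular Lefschetz structure. Their answer is again a quadric, described in four cases by means of classical projective duality. In~\cite[Theorem~1.3]{KP-cones} they extended it, in characteristic zero, to categorical resolutions of singular quadrics and to maps whose image does not span $\bP(V)$.

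In this paper we replace the ground field in both theorems by any scheme $S$, let the quadric degenerate over $S$, and study the dependence on the Lefschetz structure. The statement itself has to change. In characteristic $2$ the classical dual of an odd-dimensional quadric is a hyperplane, and over a non-closed field the HP dual carries a Brauer class.

By a \emph{quadric bundle} we mean the zero locus $Q \subset \bP(W)$ of a quadratic form $q \colon W \to L$, where $W$ is a vector bundle and $L$ is a line bundle on $S$, such that the geometric fibers of $Q$ are integral hypersurfaces. A morphism $Q \to \bP(V)$ is \emph{standard} if it is induced by a linear map $W \to V$, and \emph{non-degenerate} if this map is surjective. In the latter case the kernel has rank $0$ or $1$, and the morphism is an embedding or a double covering.

A form $q \colon U \to L$ of even rank is \emph{unimodular} if its polarization induces an isomorphism $U \cong U^\vee \otimes L$. It then has a dual form $q^\vee \colon U^\vee \to L^{-1}$, and the center of its even Clifford algebra defines an \'etale double cover of $S$. An \emph{orientation} is a section of this cover. It selects an Azumaya factor of the even Clifford algebra, whose Brauer class we denote by $\alpha$, and an $\alpha$-twisted spinor bundle $\cS$. If $Q \subset \bP(W)$ is smooth of odd relative dimension, then $W$ is canonically a subbundle of corank one in an oriented unimodular bundle, its \emph{envelope}, and $\alpha$ is the class of the even Clifford algebra of $W$ (Lemma~\ref{lemma-envelope}).

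\begin{theorem}
\label{theorem-smooth}
Let $Q \subset \bP(W)$ be a smooth quadric bundle over $S$, and let $Q \to \bP(V)$ be a non-degenerate standard morphism, with $V = W/K$. If $\rk W$ is even, put $U = W$ and assume given an orientation. If $\rk W$ is odd, let $U$ be the envelope of $W$. Let $W^\perp \subset K^\perp \subset U^\vee$ be the annihilators of $K \subset W \subset U$. Then
\begin{equation*}
Q^\hpd = \{q^\vee = 0\} \cap \bP(K^\perp) \longrightarrow \bP(K^\perp/W^\perp) = \bP(\vV)
\end{equation*}
is a smooth quadric bundle with a non-degenerate standard morphism, and $\Perf(Q^\hpd, \alpha^{-1})$ is HP dual to $\Perf(Q)$. On each side the Lefschetz center is generated by the spinor bundle and the structure sheaf.
\end{theorem}

Over an algebraically closed field of characteristic different from $2$, the flag $K \subset W \subset U$ splits orthogonally. The four possibilities for $(\rk K, \rk U/W)$ then give the four cases of~\cite[Theorem~1.1]{KP}. Examples~\ref{example-char2} and~\ref{example-real} show what happens in characteristic $2$ and over the reals.

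We obtain Theorem~\ref{theorem-smooth} from a more general duality. Let $U$ be oriented and unimodular of rank $2m \ge 4$. We call a subbundle $R \subset U \oplus V$, with annihilator $R^\perp \subset U^\vee \oplus \vV$, a \emph{regular relation} if at every geometric point $s$ of $S$ neither $R_s \cap U_s$ nor $R^\perp_s \cap U^\vee_s$ contains a nonzero isotropic vector. The two projections of $R$ define a quadric bundle $Q_R \subset \bP(R)$ and a standard morphism $Q_R \to \bP(V)$. The fibers of $Q_R$ have rank $2m$ or $2m-1$ and may have a vertex of any dimension. Both their rank and their span in $\bP(V)$ may vary over $S$. In \S\ref{subsection-relations} we construct a Lefschetz category $\cQ(R)$, smooth and proper over $S$, whose geometric fibers are the categorical resolutions used in~\cite{KP-cones}. We write $\cQ(R,\beta)$ for its twist by a Brauer class $\beta$ on $S$.

\begin{theorem}
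\label{theorem-relations}
For every regular relation $R \subset U \oplus V$, the Lefschetz category $\cQ(R^\perp, \alpha^{-1})$ over $\bP(\vV)$ is HP dual to the Lefschetz category $\cQ(R)$ over $\bP(V)$.
\end{theorem}

Over an algebraically closed field, every standard morphism of every integral quadric comes from a regular relation (Remark~\ref{remark-cones}). So Theorem~\ref{theorem-relations} extends~\cite[Theorem~1.3]{KP-cones} to all characteristics and to families.

The next result addresses the choice of Lefschetz structure. We know of no earlier classification of this kind for quadrics of dimension at least $3$.

\begin{theorem}
\label{theorem-classification}
Let $S$ be connected and let $Q \to S$ be a quadric bundle of relative dimension $d \ge 3$, not necessarily smooth. Consider any Lefschetz structure on $\Perf(Q)$ with respect to $\cO_Q(1)$, with components $\cA_i$ and length $\ell$. Then $\ell \le d$, and after a twist by a power of $\cO_Q(1)$ the following hold.
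\begin{enumerate}
\item $\cA_i = \langle \cO \rangle$ for $2 \le i < \ell$.
\item Assume $\ell \ge 2$, and assume $\ell \ge d-1$ if some geometric fiber is smooth of even dimension. Then either $\cA_1 = \langle \cO \rangle$, or $Q \to S$ is smooth, $d$ is even, and $\cA_1 = \langle \cS, \cO \rangle$ for some orientation.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{corollary-all}
In the setting of Theorem~\textup{\ref{theorem-classification}}, assume $\ell \ge d-1$ if some geometric fiber is smooth of even dimension. Let $Q \to \bP(V)$ be a non-degenerate standard morphism. Then the HPD category has a $\bP(\vV)$-linear semiorthogonal decomposition into $d - \ell$ copies of $\Perf(\bP(\vV))$ and one more component. This component is $\Perf(Q^\hpd, \alpha^{-1})$ if $Q \to S$ is smooth of odd dimension or if $\cA_1 = \langle \cS, \cO \rangle$. Otherwise it is the category of perfect modules over the even Clifford algebra of $\cW = \ker(W \otimes \cO \to \cO_{\bP(\vV)}(1))$.
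\end{corollary}

Thus for singular quadrics and for odd-dimensional quadrics no assumption on the Lefschetz structure is needed. One case remains open: we do not determine $\cA_1$ when the quadric is smooth of even dimension and $2 \le \ell \le d-2$.

Several ideas come from earlier work. Our kernel extends the one found in~\cite[Remark~3.2]{KP}. Testing an equivalence on Lefschetz centers is a method of~\cite{KP-joins}, and the form of Theorem~\ref{theorem-relations} is suggested by the behavior of HPD under cones and projections~\cite{KP-cones, CT}. For a nodal degeneration, the construction of $\cQ(R)$ is close to the simultaneous resolutions of~\cite{K-simultaneous}. The Clifford algebra in Corollary~\ref{corollary-all} comes from~\cite{K-quadrics}, just as in~\cite[\S3.1]{KP}; see~\cite{ABB, CO} for derived categories of quadric bundles in arbitrary characteristic. The proof of Theorem~\ref{theorem-classification} starts from the rigidity of admissible subcategories discovered in~\cite{KO}.

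Section~\ref{section-lefschetz} recalls HPD and constructs the Lefschetz structures. Theorems~\ref{theorem-smooth} and~\ref{theorem-relations} are proved in \S\ref{section-proof}, and Theorem~\ref{theorem-classification} and its corollary in \S\ref{section-classification}.

As in~\cite{Perry}, schemes are quasi-compact and separated, categories are enhanced and $S$-linear, and functors are derived. Products are taken over $S$, vector bundles have constant rank, and $\bP(V)$ parameterizes lines in $V$.

\section{HPD and the Lefschetz structure of quadric bundles}
\label{section-lefschetz}

For $Y$ flat and projective over $S$, we write $\RG_S$ for the pushforward to $S$ and put $\Hom_S(E,F) = \RG_S(E^\vee \otimes F)$. Without a subscript, $\Hom$ is the global Hom complex. For a Brauer class $\beta$ on $S$, the category of $\beta$-twisted perfect complexes is $\Perf(Y,\beta)$.

An object $E \in \Perf(Y,\alpha)$ is \emph{exceptional} if $\Hom_S(E,E) = \cO_S$. Then $E \otimes \Perf(S,\beta\alpha^{-1})$ is an admissible subcategory of $\Perf(Y,\beta)$, which we denote by $\langle E \rangle$ for every $\beta$. Semiorthogonal decompositions commute with base change (\cite{K-basechange}, \cite[\S3]{Perry}). Hence membership in an admissible subcategory can be tested \'etale locally on $S$ or on geometric fibers, and it is an open condition on $S$.

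\subsection{Homological projective duality}

Let $Y \to \bP(V)$ be a morphism, with $N = \rk V \ge 2$. Let $H$ and $H'$ be the hyperplane classes of $\bP(V)$ and $\bP(\vV)$, and let $\cA \subset \Perf(Y)$ be an admissible $\bP(V)$-linear subcategory. A \emph{Lefschetz structure} of length $\ell$ on $\cA$ is a semiorthogonal decomposition
\begin{equation}
\label{eq-lefschetz}
\cA = \langle \cA_0, \cA_1(H), \dots, \cA_{\ell-1}((\ell-1)H) \rangle,
\qquad \cA_0 \supset \cA_1 \supset \dots \supset \cA_{\ell-1} \neq 0,
\end{equation}
with admissible components, such that the \emph{center} $\cA_0$ also gives an analogous decomposition with negative twists. The last condition is automatic if $\cA$ is smooth and proper over $S$~\cite[Lemma~6.3]{Perry}. We put $\cA_i = 0$ for $i \ge \ell$.

Let $\delta \colon \bH(Y) \to Y \times \bP(\vV)$ be the embedding of the incidence divisor. The projection $\pi \colon \bH(Y) \to Y$ is a $\bP^{N-2}$-bundle. The \emph{HPD category} is
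\begin{equation*}
\cA^\hpd = \{ F \in \Perf(\bH(Y)) \mid \pi_*(F(jH')) \in \cA_0 \text{ for all } j \in \bZ \}.
\end{equation*}
The condition says that $\delta_*F \in \cA_0 \boxtimes \Perf(\bP(\vV))$. By the projective bundle formula, it forces $F$ to lie in the category $\bH(\cA)$ generated by the twists of $\pi^*\cA$. So this is the definition of~\cite[\S7]{Perry}, where one also finds the decomposition
\begin{equation}
\label{eq-hpd-sod}
\bH(\cA) = \big\langle \cA^\hpd, \ \delta^*\big(\cA_i(iH) \boxtimes \Perf(\bP(\vV))\big)_{1 \le i < \ell} \big\rangle .
\end{equation}
Let $\gamma^* \colon \bH(\cA) \to \cA^\hpd$ be left adjoint to the inclusion. Suppose that $\ell < N$ and that each $\cA_i \cap \cA_{i+1}^\perp$ is admissible, as is the case for the structures we construct. Then $\gamma^*\pi^*\cA_0$ is a Lefschetz center of $\cA^\hpd$~\cite[Theorem~8.7(1)]{Perry}.

\begin{definition}
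A Lefschetz category $\cB$ over $\bP(\vV)$ is \emph{HP dual} to $\cA$ if there is a $\bP(\vV)$-linear equivalence $\cB \simeq \cA^\hpd$ taking $\cB_0$ to $\gamma^*\pi^*\cA_0$.
\end{definition}

The following lemma recognizes objects of the dual center.

\begin{lemma}
\label{lemma-criterion}
Let $F \in \cA^\hpd$ satisfy
\begin{equation}
\label{eq-staircase}
\delta_*F \in \langle \cA_{\ell-1} \boxtimes \cO(-\ell H'), \dots, \cA_1 \boxtimes \cO(-2H'), \cA_0 \boxtimes \cO(-H'), \cA_0 \boxtimes \cO \rangle,
\end{equation}
where $\ell < N$. Then $\pi_* \colon \Hom(F,F') \to \Hom(\pi_*F, \pi_*F')$ is an isomorphism for all $F' \in \cA^\hpd$. In particular, $F \cong \gamma^*\pi^*\pi_*F$.
\end{lemma}

\begin{proof}
By the projective bundle formula, $F$ has a filtration with factors $\pi^*F_i(-iH')$ for $0 \le i \le N-2$, whose first step is the counit $\pi^*\pi_*F \to F$. Put $F_{N-1} = 0$. Similarly, $\delta_*F$ has components $M_i \boxtimes \cO(-iH')$ for $0 \le i \le N-1$. By assumption, $M_{i+1} \in \cA_i$ for $i \ge 0$. For every $G \in \Perf(Y)$ we have
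\begin{equation*}
\delta_*\pi^*G = \Cone\big(G(-H) \boxtimes \cO(-H') \to G \boxtimes \cO\big).
\end{equation*}
Applying $\delta_*$ to the filtration of $F$ and projecting to the components therefore gives triangles
\begin{equation*}
F_i(-H)[1] \to M_{i+1} \to F_{i+1}, \qquad 0 \le i \le N-2.
\end{equation*}
By descending induction, $F_i$ lies in the category generated by the $\cA_{i+j-1}(jH)$ with $j \ge 1$. For $i \ge 1$ we have $\cA_{i+j-1} \subset \cA_j$, so $F_i \in {}^\perp\cA_0$. Hence
\begin{equation*}
\Hom(\pi^*F_i(-iH'), F') = \Hom(F_i, \pi_*(F'(iH'))) = 0 \qquad \text{for } i \ge 1.
\end{equation*}
Thus the counit induces an isomorphism $\Hom(F,F') \cong \Hom(\pi^*\pi_*F,F')$.
\end{proof}

\subsection{Clifford algebras and spinor bundles}
\label{subsection-spinors}

Let $q \colon W \to L$ be a quadratic form which is nonzero on every fiber, with $\rk W = d+2 \ge 3$. Let $Q \subset \bP(W)$ be its zero locus, with hyperplane class $H$. The Clifford algebra $\Cl = \bigoplus_{i \in \bZ} \Cl_i$ is generated by $W$ in degree $1$ and by the central line bundles $L^{\pm 1}$ in degrees $\pm 2$, subject to $w^2 = q(w)$. \'Etale locally there is a vector $w$ with $q(w)$ invertible, so each $\Cl_i$ is an invertible $\Cl_0$-bimodule.

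Left multiplication by the tautological vector $x$ makes $\Cl_i \otimes \cO_Q(iH)$, $i \in \bZ$, into a complex. It is locally contractible: if $\lambda$ is a linear form with $\lambda(x) = 1$, then the odd derivation $\iota_\lambda$ extending $\lambda$ is a contracting homotopy. The kernel $\cC_i \subset \Cl_i \otimes \cO_Q$ of $x$ is therefore a vector bundle. It is a right $\Cl_0$-module, $\cC_i = \cC_0 \otimes_{\Cl_0} \Cl_i$, and there are exact sequences
\begin{align}
\label{eq-seq-Q}
&0 \to \cC_i \to \Cl_i \otimes \cO \to \cC_{i+1}(H) \to 0 && \text{on } Q, \\
\label{eq-seq-P}
&0 \to \Cl_{i-2} \otimes \cO(-2H) \to \Cl_{i-1} \otimes \cO(-H) \to \cC_i \to 0 && \text{on } \bP(W).
\end{align}
If $q$ is still fiberwise nonzero on a subbundle $W_1 \subset W$, then $\Cl_i(W) = \Cl_i(W_1) \otimes_{\Cl_0(W_1)} \Cl_0(W)$, and~\eqref{eq-seq-P} gives
\begin{equation}
\label{eq-restriction}
\cC_i(W)|_{Q \cap \bP(W_1)} \cong \cC_i(W_1) \otimes_{\Cl_0(W_1)} \Cl_0(W).
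\end{equation}

The next lemma is~\cite[Theorem~4.2]{K-quadrics}, which builds on~\cite{Kapranov}. We include a proof valid over any base.

\begin{lemma}
\label{lemma-clifford}
The functor $\cC_0 \otimes_{\Cl_0} - \colon \Perf(S,\Cl_0) \to \Perf(Q)$ is fully faithful. If $\cK$ is its image, then $\cK(H) \subset \langle \cK, \cO \rangle$ and
\begin{equation*}
\Perf(Q) = \langle \cK, \cO, \cO(H), \dots, \cO((d-1)H) \rangle.
\end{equation*}
\end{lemma}

\begin{proof}
The line bundles form an exceptional collection. By~\eqref{eq-seq-P}, we have $\RG_S(\cC_0(-iH)) = 0$ for $0 \le i < d$ and $\RG_S(\cC_0(H)) = \Cl_{-1}$. Moreover, $\RG_S(\cC_0(-dH))[d]$ is a vector bundle of the same rank as $\Cl_0$.

Let $F_i \subset \Cl_i$ be the image of $W^{\otimes i}$, with $F_i = 0$ for $i < 0$. Up to twists by $L$, the quotient $\Cl_i/F_i$ is filtered by $\wedge^{i+2}W, \wedge^{i+4}W, \dots$. So it vanishes for $i > d$ and is a line bundle for $i = d$. Both $x$ and $\iota_\lambda$ preserve $\bigoplus F_i$, which gives an exact sequence
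\begin{equation}
\label{eq-kapranov}
0 \to \cC_0 \to (\Cl_0/F_0) \otimes \cO \to \dots \to (\Cl_d/F_d) \otimes \cO(dH) \to 0.
\end{equation}
Applying $\Hom_S(-,\cC_0)$ shows that $\Hom_S(\cC_0,\cC_0)$ is a vector bundle of the same rank as $\Cl_0$. The map to it from $\Cl_0$ is injective on every fiber, because $\Cl_0$ acts faithfully on $\RG_S(\cC_0(H))$. It is thus an isomorphism, which proves full faithfulness.

The inclusion $\cK(H) \subset \langle \cK, \cO \rangle$ follows from~\eqref{eq-seq-Q}. Together with~\eqref{eq-kapranov}, it shows that the thick subcategory $\langle \cK, \cO, \dots, \cO((d-1)H) \rangle$ is stable under the twist by $H$. This subcategory therefore contains $\langle \cO(iH) \rangle$ for all $i \ge 0$, so it equals $\Perf(Q)$.
\end{proof}

We use the following facts from~\cite[Chapter~IV]{Knus}. For a unimodular form of rank $2m$, the algebra $\Cl_0$ is Azumaya of degree $2^{m-1}$ over its center. The center is \'etale of degree $2$, and conjugation by an invertible vector acts on it by the covering involution. A form of rank $2m-1$ with smooth zero locus has $\Cl_0$ Azumaya of degree $2^{m-1}$, and is fppf locally isomorphic to $z^2 + \sum x_iy_i$.

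Let $U$ be oriented and unimodular of rank $2m \ge 4$, and let $X \subset \bP(U)$ be its quadric, with hyperplane class $h$. Write the chosen factor of $\Cl_0(U)$ as $\End(\sS_0)$, where $\sS_0$ is an $\alpha$-twisted vector bundle on $S$. Put $\sS_i = \Cl_i \otimes_{\Cl_0} \sS_0$. The odd $\sS_i$ are modules over the other factor. The \emph{spinor bundle} is
\begin{equation*}
\cS = \cC_0 \otimes_{\Cl_0} \sS_0 = \ker\big(x \colon \sS_0 \otimes \cO_X \to \sS_1 \otimes \cO_X(h)\big) = x \cdot \sS_{-1}.
\end{equation*}

\begin{lemma}
\label{lemma-spinor}
The pair $(\cS, \cO)$ on $X$ is exceptional, and $\Hom_S(\cS,\cO) = \sS_0^\vee$. For $E \in \{\cS, \cO\}$ we have $\Hom_S(\cS(h),E) = 0$, and $\Hom_S(\cO(eh),E) = 0$ for $1 \le e \le 2m-3$.
\end{lemma}

\begin{proof}
The sheaf $\cS^\vee$ has the resolution $\sS_1^\vee \otimes \cO(-h) \to \sS_0^\vee \otimes \cO$ on $\bP(U)$. This computes $\Hom_S(\cS,\cO)$ and $\Hom_S(\cS(h),\cO)$. By~\eqref{eq-seq-Q}, the bundle $\cS(h)$ is the quotient of $\sS_{-1} \otimes \cO$ by $\cC_0 \otimes_{\Cl_0} \sS_{-1}$. Both are left orthogonal to $\cS$ by Lemma~\ref{lemma-clifford}. The remaining claims follow directly from that lemma.
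\end{proof}

An element $y$ of $U^\vee = U \otimes L^{-1} \subset \Cl_{-1}$ maps $\sS_{i+1}$ to $\sS_i$, and
\begin{equation}
\label{eq-clifford}
uy + yu = \langle u, y \rangle \quad \text{for } u \in U, \qquad y^2 = q^\vee(y).
\end{equation}
The transposed maps make $\bigoplus \sS_i^\vee$ a graded module over $\Cl(U^\vee)$. We give $U^\vee$ the orientation determined by $\sS_0^\vee$, whose class is $\alpha^{-1}$. Let $X' \subset \bP(U^\vee)$ be the dual quadric, with tautological vector $y$. Its spinor bundle $\cS'$ satisfies
\begin{equation}
\label{eq-dual-spinor}
\cS'^\vee = (\sS_0 \otimes \cO_{X'})/ y \cdot \sS_1 .
\end{equation}
Note that the hyperplane section of $X$ defined by a linear form $y$ is smooth if and only if $q^\vee(y)$ is invertible.

\begin{lemma}
\label{lemma-envelope}
Let $Q \subset \bP(W)$ be a smooth quadric bundle with $\rk W = 2m-1$. There is an oriented unimodular $L$-valued form on a bundle $U$ of rank $2m$ which contains $(W,q)$ as a subbundle. It is unique up to a unique isomorphism. Moreover, $\Cl_0(W) \cong \End(\sS_0)$, and the category $\cK \subset \Perf(Q)$ equals $\langle \cS|_Q \rangle$.
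\end{lemma}

\begin{proof}
By descent it suffices to prove existence and uniqueness fppf locally, so we assume $L$ is trivial. Existence holds because $z^2 + \sum x_iy_i$ is the restriction of $zz' + \sum x_iy_i$ to the hyperplane $z = z'$.

Let $U = W \oplus \cO u$ and $U'$ be two unimodular extensions of $W$, and denote the polarizations by $b$. The vectors $u' \in U'$ with $b(u',-)|_W = b(u,-)|_W$ form an affine line. Its direction is the orthogonal of $W$, on which $q$ is invertible. So $q(u') = q(u)$ is a quadratic equation with invertible leading coefficient, and is solvable fppf locally. A solution extends $\mathrm{id}_W$ to a map $U \to U'$ preserving $q$, which is an isomorphism by unimodularity.

An automorphism of $U$ fixing $W$ has the form $v \mapsto v + c\,b(v,y)y$, where $y$ spans the orthogonal of $W$ and $c(1 + cq(y)) = 0$. Locally it is the identity or the reflection in $y$, and the reflection reverses orientation. Hence exactly one isomorphism $U \to U'$ respects both $W$ and the orientations.

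Finally, $\Cl_0(W) \to \End(\sS_0)$ is a homomorphism of Azumaya algebras of equal degree, hence an isomorphism. The last claim then follows from~\eqref{eq-restriction}.
\end{proof}

\subsection{The Lefschetz category of a relation}
\label{subsection-relations}

Let $R \subset U \oplus V$ be a regular relation of rank $n$, and put
\begin{equation*}
k = n - 2m + 2, \qquad \ell = n-2.
\end{equation*}
At a geometric point $s$, the spaces $R_s \cap U_s$ and $R_s^\perp \cap U_s^\vee$ have dimension at most $1$. The second is the annihilator of the image of $R_s \to U_s$. So this image is either $U_s$ or a hyperplane cutting out a smooth section of $X_s$. It follows that $2m-1 \le n \le N+1$, and hence $1 \le k \le \ell < N$.

Write $w = (w_U,w_V)$ for the components of a vector in $R$, and define
\begin{equation*}
Y = Y_R = \{ ([x],[w]) \in X \times \bP(R) \mid w_U \text{ is a multiple of } x \}.
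\end{equation*}
As a scheme, $Y$ is the zero locus in $P = \bP_X(\cO(-h) \oplus V)$ of the tautological map $\cO_P(-1) \to T$, where $T = (U \oplus V)/R$ has rank $2m+N-n$. By regularity, $w_V$ vanishes nowhere on $Y$. It defines a morphism $f \colon Y \to \bP(V)$, and $\cO_P(1)$ restricts to $\cO(H)$.

The fiber $Y_s$ is the union of $Q_{R,s} \setminus \bP(R_s \cap V_s)$ and $X_s \times \bP(R_s \cap V_s)$. Since $\dim(R_s \cap V_s) \le n-2m+1$, both pieces have dimension at most $n-2$, which is the expected dimension. Therefore $Y$ is flat over $S$ with complete intersection fibers, and the Koszul complex on $P$ resolves $\cO_Y$. We write $\cS$ also for the pullback of the spinor bundle to $Y$.

\begin{proposition}
\label{proposition-lefschetz}
The pair $(\cS,\cO)$ on $Y$ is exceptional, and $\Hom_S(\cS,\cO) = \sS_0^\vee$. Put
\begin{equation*}
\cA_i = \begin{cases}
\langle \cS, \cO \rangle & \text{for } 0 \le i < k, \\
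\langle \cO \rangle & \text{for } k \le i < \ell.
\end{cases}
\end{equation*}
The categories $\cA_i(iH)$ are semiorthogonal and generate a $\bP(V)$-linear subcategory $\cQ(R) \subset \Perf(Y)$. Thus $\cQ(R)$ is a Lefschetz category, smooth and proper over $S$. If $R \to U$ is the inclusion of a subbundle, then $Y = Q_R$ and $\cQ(R) = \Perf(Q_R)$.
\end{proposition}

\begin{proof}
\emph{Semiorthogonality.} The pushforward of $\cO_P(-c)$ to $X$ is $\cO_X$ for $c=0$ and vanishes for $0 < c \le N$. For $c > N$ it is a shifted sum of the bundles $\cO(-eh)$, $1 \le e \le c-N$, tensored with bundles from $S$. The Koszul resolution of $\cO_Y(-iH)$ involves $\cO_P(-c)$ for $i \le c \le i + \rk T$. Let $i \ge 0$, and suppose that a twisted perfect complex $G$ on $X$ satisfies
\begin{equation}
\label{eq-range}
\RG_S(X, G(-eh)) = 0 \qquad \text{for } 1 \le e \le i+2-k.
\end{equation}
Then $\RG_S(Y,G(-iH))$ equals $\RG_S(X,G)$ if $i = 0$, and vanishes if $i > 0$. Now let $E \in \{\cS,\cO\}$. By Lemma~\ref{lemma-spinor}, condition~\eqref{eq-range} holds for $G = \cS^\vee \otimes E$ when $i < k$, and for $G = E$ when $i < \ell$. This proves the first claim and the semiorthogonality.

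\emph{Linearity.} The category $\Perf(\bP(V))$ is generated over $S$ by nonnegative powers of $\cO(H)$. So it suffices to show that $\cS(kH)$ and $\cO(\ell H)$ lie in $\cQ(R)$, and we may work \'etale locally. Choose a subbundle $R_1 \subset R$ of rank $2m-1$ which maps isomorphically to a hyperplane in $U$ cutting out a smooth section $Z$ of $X$. Then $Z = Y \cap (X \times \bP(R_1))$. The embedding $j \colon Z \to Y$ has codimension $k-1$ in each fiber and is cut out by $k-1$ sections of $\cO(H)$, which therefore form a regular sequence. Hence for any $G$ and $i$ the fiber of the map
\begin{equation}
\label{eq-koszul}
G(iH) \to j_*j^*G(iH)
\end{equation}
lies in the category generated by the $G(i'H)$ with $i-k < i' < i$. In particular, $\cQ(R)$ contains $j_*j^*\cS((k-1)H)$, as well as $j_*\cO_Z(iH)$ for $k-1 \le i < \ell$.

By Lemmas~\ref{lemma-clifford} and~\ref{lemma-envelope}, on $Z$ we have
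\begin{equation*}
\cS(H) \in \langle \cS, \cO \rangle, \qquad
\cO((2m-3)H) \in \langle \cS, \cO, \dots, \cO((2m-4)H) \rangle.
\end{equation*}
Twist by $(k-1)H$ and apply $j_*$. Since $\ell = k+2m-4$, we find that $j_*j^*\cS(kH)$ and $j_*\cO_Z(\ell H)$ lie in $\cQ(R)$. By~\eqref{eq-koszul}, so do $\cS(kH)$ and $\cO(\ell H)$.

Finally, if $R \subset U$ is a subbundle, then $[w]$ determines $[x]$, so $Y = Q_R$. In this case the powers of $\cO(H)$ generate $\Perf(Y)$ over $S$.
\end{proof}

The same exceptional collection generates a subcategory $\cQ(R,\beta) \subset \Perf(Y,\beta)$ for every Brauer class $\beta$ on $S$. The proposition holds for it too, since its assertions are \'etale local.

\section{Proofs of Theorems~\ref{theorem-smooth} and~\ref{theorem-relations}}
\label{section-proof}

We first prove Theorem~\ref{theorem-relations}, in three steps.
\begin{itemize}
\item In \S\ref{step-kernel} we factor the equation of the incidence divisor by Clifford multiplication, and obtain a functor $\Phi$ to the HPD category.
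\item In \S\ref{step-centers} we show that $\pi_* \circ \Phi$ identifies the two Lefschetz centers.
\item In \S\ref{step-equivalence} we deduce from Lemma~\ref{lemma-criterion} that $\Phi$ is a Lefschetz equivalence.
\end{itemize}
Theorem~\ref{theorem-smooth} follows in \S\ref{step-smooth}.

Put $\cA = \cQ(R)$ and $\cB = \cQ(R^\perp,\alpha^{-1})$, and write $f' \colon Y' = Y_{R^\perp} \to \bP(\vV)$. Since $\rk R^\perp = 2m+N-n$, the integers attached to $R^\perp$ are
\begin{equation}
\label{eq-numerics}
k' = N - \ell, \qquad \ell' = N - k.
\end{equation}

\subsection{The kernel}
\label{step-kernel}

Let $w$ and $w'$ be the tautological vectors of $R$ and $R^\perp$. The derived fiber product $\bH(Y) \times_{\bP(\vV)} Y'$ is the derived zero locus in $Y \times Y'$ of the section
\begin{equation*}
\sigma = \langle w_V, w'_V \rangle = -\langle w_U, w'_U \rangle
\end{equation*}
of $\cO(H+H')$. Its structure sheaf is the Koszul algebra $[\cO(-H-H') \xrightarrow{\sigma} \cO]$.

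Using~\eqref{eq-dual-spinor}, define two maps on $Y \times Y'$:
\begin{equation*}
a \colon \cS \hookrightarrow \sS_0 \otimes \cO \twoheadrightarrow \cS'^\vee,
\qquad
c \colon \cS'^\vee(-H-H') \to \cS, \quad t \mapsto -w_U w'_U t.
\end{equation*}
The map $c$ is well defined. Indeed, $w'_U$ is a multiple of $y$, so it kills $y \cdot \sS_1$. Also $w_U$ is a multiple of $x$, so it maps $\sS_{-1}$ into $\cS$.

By~\eqref{eq-clifford} we have $-w_Uw'_Ut = \sigma t + w'_Uw_Ut$. The last term vanishes for $t \in \cS$, and it always lies in $y \cdot \sS_1$. Hence $ca = \sigma$ and $ac = \sigma$. Therefore the complex
\begin{equation*}
\cE = [\, \cS \boxtimes \cO \xrightarrow{\ a\ } \cO \boxtimes \cS'^\vee \,],
\end{equation*}
placed in degrees $-1$ and $0$, is an $\alpha$-twisted dg module over the Koszul algebra, with $\cO(-H-H')$ acting by $c$.

Let $\Phi$ be the Fourier--Mukai functor with kernel $\cE$. It is $\bP(\vV)$-linear, and it takes $\alpha^{-1}$-twisted complexes on $Y'$ to untwisted complexes on $\bH(Y)$. For $G \in \cB$ we have
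\begin{equation}
\label{eq-delta-Phi}
\delta_*\Phi(G) = \Cone\big( \cS \boxtimes f'_*G \to \cO \boxtimes f'_*(\cS'^\vee \otimes G) \big).
\end{equation}
The functor $f'_*$ preserves perfect complexes, because $Y'$ is flat and projective over $S$ and $\bP(\vV)$ is smooth over $S$. So $\pi_*(\Phi(G)(jH'))$ lies in $\cA_0$ for all $j$. The projective bundle formula for $\pi$ now shows that $\Phi(G)$ is perfect. We have constructed a functor $\Phi \colon \cB \to \cA^\hpd$.

\subsection{The Lefschetz centers}
\label{step-centers}

Put $\Psi = \pi_* \circ \Phi$. By~\eqref{eq-delta-Phi},
\begin{equation*}
\Psi(G) = \Cone\big( \cS \otimes \Hom_S(\cO,G) \to \cO \otimes \Hom_S(\cS',G) \big).
\end{equation*}
Thus $\Psi$ vanishes on $\cB_0^\perp$, where $\cB_0 = \langle \cS',\cO \rangle$. Proposition~\ref{proposition-lefschetz} for $R^\perp$ gives
\begin{equation*}
\Psi(\cS') = \cO, \qquad \Psi(\cO) = \cT := (\sS_0 \otimes \cO)/\cS.
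\end{equation*}
The pair $(\cO,\cT)$ is the mutation of $(\cS,\cO)$, so it is exceptional and generates $\cA_0$. By the formula for $\Psi$, the induced map from $\Hom_S(\cS',\cO) = \sS_0$ to $\Hom_S(\cO,\cT) = \sS_0$ is the identity. Hence $\Psi$ restricts to an equivalence $\cB_0 \simeq \cA_0$.

Every $G \in \cB$ receives a map from an object of $\cB_0$ with cone in $\cB_0^\perp$. Consequently,
\begin{equation}
\label{eq-Psi}
\Psi \colon \Hom(B,G) \xrightarrow{\ \sim\ } \Hom(\Psi B, \Psi G) \qquad \text{for all } B \in \cB_0, \ G \in \cB.
\end{equation}

\subsection{The equivalence}
\label{step-equivalence}

Let $B \in \cB_0$. By~\eqref{eq-numerics} and the Lefschetz decomposition of $\cB$,
\begin{align*}
\Hom_S(\cO(jH'), f'_*B) &= 0 && \text{for } 1 \le j < N-k, \\
\Hom_S(\cO(jH'), f'_*(\cS'^\vee \otimes B)) &= 0 && \text{for } 1 \le j < N-\ell.
\end{align*}
Any $N$ consecutive powers of $\cO(H')$ form a full exceptional collection on $\bP(\vV)$. Therefore
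\begin{equation*}
f'_*B \in \langle \cO(-kH'), \dots, \cO \rangle, \qquad
f'_*(\cS'^\vee \otimes B) \in \langle \cO(-\ell H'), \dots, \cO \rangle.
\end{equation*}
Since $\langle \cS \rangle \subset \cA_{k-1}$ and $\langle \cO \rangle \subset \cA_{\ell-1}$, formula~\eqref{eq-delta-Phi} shows that $\Phi B$ satisfies~\eqref{eq-staircase}. Lemma~\ref{lemma-criterion} gives
\begin{equation}
\label{eq-Phi}
\pi_* \colon \Hom(\Phi B, F) \xrightarrow{\ \sim\ } \Hom(\Psi B, \pi_*F) \qquad \text{for all } F \in \cA^\hpd,
\end{equation}
and $\Phi B \cong \gamma^*\pi^*\Psi B$.

By~\eqref{eq-Psi} and~\eqref{eq-Phi}, the functor $\Phi$ induces an isomorphism on $\Hom(B,G)$ for $B \in \cB_0$ and $G \in \cB$. It commutes with the twist by $H'$, and the twists of $\cB_0$ generate $\cB$. So $\Phi$ is fully faithful, and $\Phi(\cB_0) = \gamma^*\pi^*\cA_0$.

The image of $\Phi$ is generated by an exceptional collection, so it is admissible. Suppose $F \in \cA^\hpd$ is right orthogonal to it. For every $j$, the object $\pi_*(F(jH'))$ lies in $\cA_0$ by definition, and in $\cA_0^\perp$ by~\eqref{eq-Phi}. All these objects therefore vanish, so $F = 0$. This completes the proof of Theorem~\ref{theorem-relations}. \qed

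\subsection{Smooth quadrics}
\label{step-smooth}

In the setting of Theorem~\ref{theorem-smooth}, let $R \subset U \oplus V$ be the graph of $W \to V$. Then $R \cap U = K$, which has no nonzero isotropic vectors because $Q \to \bP(V)$ is a morphism. Likewise $R^\perp \cap U^\vee = W^\perp$, which has none because $Q$ is smooth. So $R$ is regular.

The projection to $U^\vee$ identifies $R^\perp$ with the subbundle $K^\perp$, and the projection to $\vV$ becomes minus the quotient map. Thus $Q_{R^\perp} = Q^\hpd$. This is smooth, since either $K = 0$ or $q$ is invertible on the line bundle $K$. Proposition~\ref{proposition-lefschetz} gives $\cA = \Perf(Q)$ and $\cB = \Perf(Q^\hpd,\alpha^{-1})$. Hence Theorem~\ref{theorem-smooth} follows from Theorem~\ref{theorem-relations}. \qed

\begin{example}
\label{example-char2}
Let $S = \Spec \bZ$ and $Q = \{z^2 + \sum x_iy_i = 0\} \subset \bP(V)$. Let $(\tau,\xi_i,\eta_i)$ be the coordinates dual to $(z,x_i,y_i)$. Then $\alpha$ is trivial, and $Q^\hpd$ is the double cover
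\begin{equation*}
\zeta^2 - \tau\zeta = \textstyle\sum \xi_i\eta_i .
\end{equation*}
Away from $2$ it is branched along the classical dual of $Q$. In characteristic $2$ it is an Artin--Schreier cover, ramified over the hyperplane $\tau = 0$. The projection of $Q$ which forgets $z$ is dual to the cover $\zeta^2 = \sum \xi_i\eta_i$. In characteristic $2$ both of these last two maps are purely inseparable.
\end{example}

\begin{example}
\label{example-real}
Let $Q \subset \bP^4_{\mathbf{R}}$ be defined by a sum of five squares. Then $\alpha$ is the class of the quaternions, and $Q^\hpd$ is the quadric of signature $(5,1)$. It is smooth and has real points, so $\alpha$ is nontrivial at its generic point. The twist in Theorem~\ref{theorem-smooth} therefore cannot be omitted.
\end{example}

\begin{remark}
\label{remark-cones}
Over an algebraically closed field, an integral quadric $Q \subset \bP(W)$ is a cone over a smooth quadric in $\bP(\overline{W})$, where $\overline{W}$ is a quotient of $W$. Let $U$ be $\overline{W}$ or its envelope, according to parity. For any standard morphism $Q \to \bP(V)$, the map $W \to U \oplus V$ is injective, and its image $R$ is a regular relation with $Q_R = Q$.

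The resolution of~\cite[\S5]{KP-cones} is generated by the Lefschetz collection of Proposition~\ref{proposition-lefschetz} on the blowup $\widetilde{Q}$ of $Q$ along its vertex. If $U = \overline{W}$, then $Y = \widetilde{Q}$, so the two categories coincide. Otherwise $\widetilde{Q}$ is a component of $Y$. Restriction to it preserves $\Hom(\cA_i(iH),\cA_0)$ for all $i \ge 0$ and commutes with twists, so it again identifies the two categories.

In a family both situations can occur. Take $S = \mathbf{A}^1$ with coordinate $s$, $U = V = \cO^4$, and $q = u_1u_2 + u_3u_4$. Let $R$ be given by $u = (v_1, v_2, v_3, v_3 + sv_4)$. Then $Q_R$ is a quadric surface which acquires a node at $s = 0$. The dual quadric surface stays smooth, while its embedding in $\bP^3$ degenerates to a double covering of a plane.
\end{remark}

\section{Proof of Theorem~\ref{theorem-classification}}
\label{section-classification}

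Each component $\cB = \cA_i$ with $i \ge 1$ of a Lefschetz structure satisfies
\begin{equation}
\label{eq-rigid}
\Hom(\cB(1),\cB) = 0.
\end{equation}
This says that restriction to a hyperplane section is fully faithful on $\cB$. In \S\ref{step-equivariance} we use this to make the objects of $\cB$ equivariant. In \S\ref{step-fibers} we determine $\cB$ by examining weights, and in \S\ref{step-families} we pass to families. Corollary~\ref{corollary-all} is proved in \S\ref{step-corollary}. In the first two subsections the base is an algebraically closed field $\bk$ of any characteristic.

\subsection{Equivariant structures}
\label{step-equivariance}

\begin{lemma}
\label{lemma-equivariant}
Let $\Gm$ act on a projective variety $Z$, and let $\Gamma \subset \Gm$ be a closed subgroup scheme acting trivially on a hyperplane section $D$. Let $\cB \subset \Perf(Z)$ be an admissible subcategory satisfying~\eqref{eq-rigid}. Then every $E \in \cB$ has a $\Gamma$-equivariant structure for which $E|_D$ has weight zero.
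\end{lemma}

\begin{proof}
We first recall the argument of~\cite{KO} for the invariance of $\cB$. Projecting a generator of $\Perf(Z)$ gives generators $E_0$ of $\cB$ and $F_0$ of $\cB^\perp$. The complexes $\Hom(g^*E_0,F_0)$ are the fibers of a perfect complex on $\Gm$. Let $\Omega$ be the open set on which it vanishes. The $\bk$-points of $\Omega$ are the $g$ with $g^*\cB \subset \cB$. So $\Omega$ contains $1$ and is closed under multiplication, which forces $\Omega = \Gm$. It follows that, for every affine $\bk$-scheme $T$, the base change $\cB_T \subset \Perf(T \times Z)$ is stable under $\Gm(T)$.

The category of equivariant perfect complexes is the limit of the cosimplicial category $\Perf(\Gamma^\bullet \times Z)$. We have just seen that the $\cB_{\Gamma^\bullet}$ form a cosimplicial subcategory. By~\eqref{eq-rigid} and the K\"unneth formula, restriction identifies it with the cosimplicial subcategory of $\Perf(\Gamma^\bullet \times D)$ generated by $E_0|_D$. The trivial equivariant structure on $E|_D$ is an object of the limit of the latter. It therefore lifts to an equivariant structure on $E$.
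\end{proof}

The next lemma is a special case of a standard descent criterion; compare~\cite{Nevins}.

\begin{lemma}
\label{lemma-descent}
Let $\rho \colon Z^\circ \to M$ be one of the following morphisms of varieties:
\begin{enumerate}
\item the total space of a line bundle, with $\Gamma = \Gm$ and $D$ the zero section;
\item a cyclic cover $z^2 = g$, with $\Gamma = \mu_2$ and $D = \{z = 0\}$.
\end{enumerate}
If $E$ is a $\Gamma$-equivariant perfect complex and $E|_D$ has weight zero, then $F = (\rho_*E)^\Gamma$ is perfect and $E \cong \rho^*F$.
\end{lemma}

\begin{proof}
The claim is local on $M$, and outside $\rho(D)$ the map $\rho$ is a torsor. Over the local ring of a point of $\rho(D)$, the graded algebra $\rho_*\cO$ has a unique maximal homogeneous ideal. So $E$ is represented there by a minimal complex of graded free modules. Its generators have the weights of the derived fiber of $E$, which are zero. Hence the complex is a pullback.
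\end{proof}

\subsection{A single quadric}
\label{step-fibers}

\begin{proposition}
\label{proposition-fibers}
Let $Z$ be a projective space or an integral quadric, of dimension $d \ge 3$. Let $\cB \subset \Perf(Z)$ be a nonzero admissible subcategory satisfying~\eqref{eq-rigid}. If $Z$ is a smooth even-dimensional quadric, assume also that $\Hom(\cB(2),\cB) = 0$. Then $\cB = \langle \cO(j) \rangle$ for some $j \in \bZ$.
\end{proposition}

\begin{proof}
\emph{Projective spaces and singular quadrics.} In these cases $Z$ is a cone with apex a point $v$ over a hyperplane section $D = \{z = 0\}$. Let $\Gamma = \Gm$ scale $z$. The complement $A = Z \setminus D$ is the affine cone over $D$, and we give its functions of degree $i$ weight $i$. Then $\cO(iD)|_D$ has weight $i$. If $G$ is an equivariant perfect complex with $G|_D$ of weight zero, the formula $\RG(A,G) = \operatorname{colim}_i \RG(Z,G(iD))$ shows that the weight spaces satisfy
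\begin{equation}
\label{eq-weights}
\RG(A,G)_w = \RG(Z,G(iD))_w \qquad \text{for } w \le i.
\end{equation}

Give $E \in \cB$ the equivariant structure of Lemma~\ref{lemma-equivariant}. Apply~\eqref{eq-weights} with $G = E^\vee \otimes E$ and $i = -1$. By~\eqref{eq-rigid}, the complex $\RG(A,G)$ has no cohomology of negative weight. On the other hand, it is represented by a minimal complex of graded free $\cO(A)$-modules with generators $E_v^\vee \otimes E_v$, where $E_v$ is the derived fiber. The differential of such a complex is zero in the lowest weight. So $E_v^\vee \otimes E_v$ has no negative weights, which means that $E_v$ is concentrated in a single weight.

The bundle $\cO(1)$ has a linearization of weight $0$ on $D$ and weight $-1$ at $v$. So for a suitable $j$, the object $E' = E(-j)$ has weight zero both on $D$ and at $v$. Then $E'|_A \cong E'_v \otimes \cO_A$. By~\eqref{eq-weights} with $w = i = 0$, the evaluation map $\RG(Z,E')_0 \otimes \cO \to E'$ is an isomorphism over $A$. Its cone has weight zero on $D$, so by Lemma~\ref{lemma-descent} its restriction to $Z \setminus \{v\}$ is pulled back from $D$. Since the cone vanishes on $A$, it is zero. Thus $E \in \langle \cO(j) \rangle$. Applying this to direct sums shows that $j$ is the same for all nonzero $E \in \cB$.

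\emph{Smooth quadrics of odd dimension.} Write $Z = \{z^2 + \sum x_iy_i = 0\}$ and let $t \in \Gm$ act by $(x,y,z) \mapsto (tx,t^{-1}y,z)$. The subgroup scheme $\mu_2$ acts trivially on $D = \{z = 0\}$, and it is the group of the cyclic cover $\rho \colon Z \to \bP^d$ which forgets $z$. By Lemmas~\ref{lemma-equivariant} and~\ref{lemma-descent}, every object of $\cB$ is a pullback under $\rho$.

Let $\overline{\cB} = \{F \in \Perf(\bP^d) \mid \rho^*F \in \cB\}$, and recall that $\rho_*\cO = \cO \oplus \cO(-1)$. For $F,F' \in \overline{\cB}$, the complex $\Hom(F(1),F')$ is a summand of $\Hom(\rho^*F(1),\rho^*F')$, so it vanishes. Hence $\overline{\cB}$ satisfies~\eqref{eq-rigid}, and $\rho^* \colon \overline{\cB} \to \cB$ is an equivalence. An admissible subcategory on a smooth projective variety is saturated, and a saturated subcategory is admissible~\cite{BK}. So $\overline{\cB}$ is admissible, and the first case applies to it.

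\emph{Smooth quadrics of even dimension.} Let $D$ be a smooth hyperplane section. Restriction embeds $\cB$ into $\Perf(D)$, with admissible image by~\cite{BK}. The image satisfies~\eqref{eq-rigid} by the additional assumption. By the previous case, $\cB$ is generated by one exceptional object $E$, and $E|_D$ is a shifted line bundle for every smooth $D$. Such sections cover $Z$, so $E$ is a shifted line bundle. Finally, $\cO(1)$ generates $\operatorname{Pic}(Z)$.
\end{proof}

\subsection{Families}
\label{step-families}

We now prove Theorem~\ref{theorem-classification}. Up to a line bundle from $S$, we have $\omega_{Q/S} = \cO(-d)$. By Serre duality, $\Hom_S(E(d),E) \neq 0$ for every nonzero $E$. Hence $\ell \le d$.

Fix $1 \le i < \ell$. Assume that $i \ge 2$, or that no geometric fiber is smooth of even dimension. By Proposition~\ref{proposition-fibers}, each geometric fiber $(\cA_i)_s$ is either zero or $\langle \cO(j) \rangle$ for some $j$. The conditions $(\cA_i)_s = 0$ and $\cO(j) \in (\cA_i)_s$, for $j \in \bZ$, are open and mutually exclusive. As $S$ is connected and $\cA_i \neq 0$, a single $j$ works at all points, so $\cA_i = \langle \cO(j) \rangle$. The $\cA_i$ are nested, so $j$ does not depend on $i$, and after a twist $j = 0$. This proves part~(1). It also proves part~(2) when no geometric fiber is smooth of even dimension.

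It remains to treat the case where $d \ge 4$ is even and $\ell \ge d-1$. Then $\cO \in \cA_{d-2}$ by part~(1). Write $\cA_1 = \langle \cA', \cO \rangle$, and let $E \in \cA'$. We have $\Hom_S(\cO(i),E) = 0$ for $0 \le i \le d-2$. The same holds for $i = d-1$, because this complex is Serre dual to $\Hom_S(E(1),\cO) = 0$. Hence $\cA' \subset \cK$ by Lemma~\ref{lemma-clifford}.

If $Q_s$ is singular, then $\cA'_s = 0$ by Proposition~\ref{proposition-fibers}. If $Q_s$ is smooth, then $\cK_s$ is generated by the two spinor bundles, which are exceptional and mutually orthogonal. They cannot both lie in $\cA'_s$. Indeed, \eqref{eq-seq-Q} gives a nontrivial extension of the twist of one by the other, which would contradict~\eqref{eq-rigid}. So $\cA'_s$ is zero or is generated by one spinor bundle.

Consider the \'etale double cover of orientations over the smooth locus in $S$. Let $S'$ be its open subset where the tautological spinor bundle belongs to $\cA'$. The map $S' \to S$ is \'etale and injective on geometric points. Its image is the set where $\cA'_s \neq 0$, which is closed. So either $S'$ is empty and $\cA' = 0$, or $S' \to S$ is an isomorphism. In the latter case $Q \to S$ is smooth, $S'$ is an orientation, and $\cA' = \langle \cS \rangle$. \qed

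\subsection{The remaining duals}
\label{step-corollary}

We finish with Corollary~\ref{corollary-all}. Twisting a Lefschetz structure does not change its HPD category up to equivalence. By Theorem~\ref{theorem-classification}, we may therefore assume that $\cA_1, \dots, \cA_{\ell-1}$ are the first components of one of two structures of length $d$. These are the structure of Theorem~\ref{theorem-smooth} and the structure with center $\langle \cK, \cO \rangle$ given by Lemma~\ref{lemma-clifford}. For smooth $Q$ of odd dimension the two coincide, by Lemma~\ref{lemma-envelope}.

Take the decomposition~\eqref{eq-hpd-sod} for the structure of length $d$. Its last $d-\ell$ components are copies of $\Perf(\bP(\vV))$. Mutating them to the left through the preceding $\ell-1$ components gives a decomposition of $\cA^\hpd$ of the required form. So it suffices to treat $\ell = d$. By Theorem~\ref{theorem-smooth}, only the center $\cA_0 = \langle \cK, \cO \rangle$ is left.

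The scheme $\bH(Q)$ is the family of quadrics in $\bP(\cW)$ over $\bP(\vV)$. The form on $\cW$ is fiberwise nonzero, since the geometric fibers of $Q$ contain no hyperplanes. Apply Lemma~\ref{lemma-clifford} to this family, twist by $H$, and compare with~\eqref{eq-hpd-sod}. This gives a $\bP(\vV)$-linear equivalence
\begin{equation}
\label{eq-clifford-dual}
\Perf(\bP(\vV),\Cl_0(\cW)) \xrightarrow{\ \sim\ } \cA^\hpd, \qquad M \mapsto \cC_1(\cW)(H) \otimes_{\Cl_0(\cW)} M,
\end{equation}
and proves the corollary. \qed

\begin{remark}
The dual Lefschetz center in~\eqref{eq-clifford-dual} is also explicit. By~\eqref{eq-seq-P}, the image of $M$ pushes forward to $M$ on $\bP(\vV)$, so $\gamma^*\pi^*\cO$ corresponds to the free module $\Cl_0(\cW)$. By~\eqref{eq-restriction}, the category $\pi^*(\cK(H))$ corresponds to the modules obtained from $\Perf(S,\Cl_0(W))$ by pullback and restriction of scalars. Since $\cO$ and $\cK(H)$ generate $\cA_0$ over $S$, these modules generate the dual center.
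\end{remark}

\end{document}
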